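\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}

\title[Phase transitions for Littlewood $L^p$-norms]{Phase Transitions for the $L^p$-Norms of Random Littlewood Polynomials: From the Central Limit Theorem to the Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q_n(z)=\sum_{j<n}\varepsilon_jz^j$ have independent random signs. We determine the fluctuations of $\|q_n\|_p$ when $p=p_n$ tends to infinity at any rate, including $p=\infty$. There are two phase transitions. The fluctuations are Gaussian up to $p\sim\log n$, and beyond this point they are stable with index $2\log n/p$. At $p\sim2\log n$ the Borwein--Lockhart law of large numbers breaks down. When $p/\log n\to\infty$ the limit is Gumbel; in particular
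\[
\frac{\|q_n\|_\infty^2}{n}-\log n-\frac12\log\log n-\frac12\log\frac{\pi}{12}
\]
converges in law to the standard Gumbel distribution. Each statement is proved as a functional limit theorem across nested lengths. The limits are an Ornstein--Uhlenbeck process, a family of stationary stable processes, and the Brown--Resnick process. One comparison with independent Gaussian blocks covers all the phases and both critical points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Littlewood polynomials and their norm profile}
Fix one sequence $(\varepsilon_j)_{j\ge0}$ of independent uniform signs, and put
\[
q_n(z)=\sum_{j=0}^{n-1}\varepsilon_jz^j,\qquad
S_n(\theta)=\frac{|q_n(e^{i\theta})|^2}{n},\qquad
T_n^{(p)}=\frac{\|q_n\|_p^p}{n^{p/2}}=\int_0^{2\pi}S_n^{p/2}\,\frac{\mathrm d\theta}{2\pi}.
\]
Two exponents have received particular attention. The value $p=4$ gives the merit factor $1/(T_n^{(4)}-1)$. The value $p=\infty$ belongs to the flatness problems of Littlewood and Erd\H os. Flat Littlewood polynomials were constructed in \cite{BBMST}, and ultraflat ones in the recent preprint \cite{OAI}.

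For a typical polynomial the two exponents behave very differently. A norm with fixed $p$ averages over the whole circle, whereas the maximum is decided by one peak. This paper describes the passage from the first behavior to the second.

\subsection{Previous results and the growing-exponent problem}
For fixed $p>0$, Borwein and Lockhart \cite{BL} proved that
\[
T_n^{(p)}\longrightarrow\fm_p:=\Gamma(1+p/2)\qquad\text{in probability}.
\]
Asymptotic normality at $p=4$ follows from the work of Katz and Ramirez \cite{KR}. Chen, Fang and Zhang \cite{CFZ} proved a functional central limit theorem, jointly in the logarithm of the length and in $p$ from a fixed compact subset of $(0,\infty)$. They leave aside the regime $p\to\infty$. Their paper is the starting point of ours.

At the other end, Salem and Zygmund \cite{SZ} showed that $\|q_n\|_\infty$ has order $\sqrt{n\log n}$. Hal\'asz \cite{Hal} sharpened this to
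$\|q_n\|_\infty^2/n=\log n+O(\log\log n)$; see \cite{SH} for other alphabets. Gumbel limits are known for trigonometric polynomials with Gaussian coefficients \cite{TW}, and for non-Gaussian periodograms restricted to the Fourier frequencies \cite{DM,LL}. We have not found a limit law for the full maximum of $q_n$, or for its norms with growing exponent, in the literature. The minimum on the circle is treated in \cite{CN}, and the maximum on $[-1,1]$ in \cite{LS}.

For \emph{independent} summands, the passage from sums to maxima is well understood. Two transitions of the kind found below occur in the random energy model \cite{BKL}, and for sums of growing powers of independent variables \cite{BABM,Bog}. Kabluchko \cite{Kab} obtained Ornstein--Uhlenbeck and stable process limits for sums of independent geometric L\'evy processes. The limit objects below come from that literature. Our contribution is to establish them, with explicit normalizations, for Littlewood polynomials.

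\subsection{Main results}
For large $n$ let $b_n>1$ solve $n(\pi b_n/12)^{1/2}e^{-b_n}=1$. Thus
\begin{equation}\label{eq:b}
b_n=\log n+\tfrac12\log\log n+\tfrac12\log\tfrac{\pi}{12}+o(1).
\end{equation}
Given exponents $p_n\to\infty$, put
\[
\ell_n=\min\{p_n,b_n\},\qquad n(\tau)=\lfloor ne^{\tau/\ell_n}\rfloor .
\]
Throughout, $\tau_0>0$ is fixed, and $\Longrightarrow$ between processes means weak convergence in the Skorokhod space $D[-\tau_0,\tau_0]$. All the limits have continuous paths. The two normalizations are
\[
v_n(p)=\frac1n\sqrt{\frac{48}{\pi p}}\int_0^{b_n}x^pe^{-x}\dd x,
\qquad
B_n(p)=\frac{b_n^{p/2}}{n}\sqrt{\frac{24}{\pi p}} .
\]

\begin{theorem}[Gaussian phase]\label{thm:G}
Suppose that $p_n\to\infty$ and $\limsup p_n/\log n\le1$. Then
\[
\frac{T_{n(\tau)}^{(p_n)}-\fm_{p_n}}{\sqrt{v_n(p_n)}}\ \Longrightarrow\ G(\tau),
\]
where $G$ is centered Gaussian with covariance $e^{-|\tau-\tau'|/4}$.

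If $\limsup p_n/\log n<1$, the integral in $v_n(p_n)$ is asymptotic to $\Gamma(1+p_n)$. In that case the convergence holds jointly for finitely many exponents $p_n+s\sqrt{p_n}$, and the limiting covariance is
$\exp\{-(s-s')^2/8-|\tau-\tau'|/4\}$.
\end{theorem}

The remaining limits are built from one particle system. Let $(Y_i)$ be a Poisson process on $\R$ with intensity $e^{-y}\dd y$. Let $(\mathsf B_i)$ be independent two-sided standard Brownian motions, and set
\[
Y_i(\tau)=Y_i+\sqrt2\,\mathsf B_i(\tau)-|\tau| .
\]
For $a>1/2$ define, as a limit in probability,
\[
W_a(\tau)=\lim_{R\to\infty}\Bigl[\sum_{i:\,Y_i(\tau)>-R}e^{aY_i(\tau)}-c_a(R)\Bigr].
\]
The constants $c_a(R)$, and the matching centerings $C_n(p)$, are as follows.
\[
\begin{array}{c|ccc}
 & 1/2<a<1 & a=1 & a>1\\ \hline
c_a(R) & e^{(1-a)R}/(1-a) & R+\frac12 & 0\\[2pt]
C_n(p) & \fm_p & \int_0^{b_n}x^{p/2}e^{-x}\dd x & 0
\end{array}
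\]
The process $W_a$ is stationary, and its marginals are totally skewed stable laws of index $1/a$.

\begin{theorem}[Stable phases]\label{thm:S}
Suppose that $p_n/(2\log n)\to a\in(1/2,\infty)$. Then
\[
\frac{T_{n(\tau)}^{(p_n)}-C_n(p_n)}{B_n(p_n)}\ \Longrightarrow\ W_a(\tau).
\]
The convergence holds jointly for finitely many such sequences of exponents, with the same particles in all the limits.
\end{theorem}

\begin{theorem}[Extremal phase]\label{thm:M}
Suppose that $p_n\in(0,\infty]$ and $p_n/\log n\to\infty$. Then
\[
\Bigl(n\sqrt{\pi p_n/24}\Bigr)^{2/p_n}\,\frac{\|q_{n(\tau)}\|_{p_n}^2}{n(\tau)}-b_n
\ \Longrightarrow\ \max_iY_i(\tau),
\]
where the first factor is read as $1$ if $p_n=\infty$. In particular, for every $x\in\R$,
\[
\Prob\Bigl(\frac{\|q_n\|_\infty^2}{n}\le\log n+\frac12\log\log n+\frac12\log\frac{\pi}{12}+x\Bigr)\longrightarrow e^{-e^{-x}} .
\]
\end{theorem}

The limit in Theorem~\ref{thm:M} is the Brown--Resnick process \cite{BR}. We also obtain the threshold for the law of large numbers.

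\begin{corollary}\label{cor:LLN}
Let $p_n\to\infty$ be finite. In probability, $T_n^{(p_n)}/\fm_{p_n}$ tends to $1$ if $\limsup p_n/\log n<2$, and to $0$ if $\liminf p_n/\log n>2$.
\end{corollary}

Every sequence $p_n\in(0,\infty]$ that is bounded away from zero has a subsequence covered by one of these theorems or by \cite{CFZ}.

\subsection{The two transitions and the limit processes}
The following picture explains the statements; it is not used in the proofs. The values of $S_n$ are nearly exponential. The mean of $S_n^{p/2}$ therefore comes from intensities near $p/2$, and its variance comes from intensities near $p$. The largest intensity actually present is about $b_n$.

When $p$ passes $b_n$, the peaks that should carry the variance are missing, and the few highest peaks take over the fluctuations. When $p/2$ passes $b_n$, the same happens to the mean. The first transition has width $\sqrt{\log n}$. If $(p_n-b_n)/\sqrt{b_n}\to c$, the integral in $v_n$ is asymptotic to $\Gamma(1+p_n)$ times the probability that a standard normal variable exceeds $c$.

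The relevant peaks have height about $\ell_n$. Adding $\tau n/\ell_n$ coefficients changes such a height by approximately $\sqrt2\,\mathsf B(\tau)-|\tau|$. This accounts for the time scale and for the motion of the particles.

\subsection{Main difficulties and ideas of the proof}
The method of \cite{CFZ} truncates a Laguerre expansion at a fixed degree. For growing $p$ the variance sits at degrees near $p/4$, and beyond the first transition the variance no longer describes the fluctuations. We use neither chaos expansions nor the method of moments.

\emph{Universality.} We cap the power function just above the level $b_n$. The capped function has derivatives controlled by its own size. Its squared mean is smaller than its second moment by a factor $e^{-c\ell_n}$. This gain absorbs every polynomial loss in a fourth-order Lindeberg replacement (compare \cite{Cha}), however slowly $p_n$ grows.

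\emph{Decoupling.} The correlations of the Gaussian polynomial decay like the reciprocal of the distance, and so are not integrable. We interpolate its covariance with that of independent blocks. A Poincar\'e inequality applied to the gradient, in the spirit of \cite{Cha2}, bounds the error by a Hilbert--Schmidt norm. Square integrability of the correlations is then enough.

\emph{One block.} We weight a block by its own integral and condition on one high value. This is a version of Berman's sojourn method \cite{Ber}, and it yields both the Gaussian and the stable limits.

\emph{Tightness.} As the length grows, the capped statistic is a martingale plus a drift. The drift is a statistic of the same type and has bounded second moment. A theorem of Aldous \cite{Ald} then gives convergence of paths.

\subsection{Scope and organization}
The results concern typical polynomials. They give nothing new on extremal questions such as the growth of the largest merit factor. Convergence is functional in the length, but finite-dimensional in the exponent.

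Section~\ref{sec:model} introduces the capped statistics. Section~\ref{sec:comp} compares them with independent Gaussian blocks, and Section~\ref{sec:block} finds their limits. Section~\ref{sec:tight} proves tightness. Section~\ref{sec:final} removes the cap and proves the main results.

\section{Model, normalizations, and the cap}\label{sec:model}

\subsection{The two regimes}
Write $b=b_n$. Fix $K\ge1$, and consider exponents $p_k=2\alpha_k$, $1\le k\le K$, depending on $n$. We treat two cases together.

\smallskip
\noindent\textbf{Case (G).} There is $p\to\infty$ with $\limsup p/b\le1$ and $p_k=p+O(\sqrt p)$. Put $\ell=\min\{p,b\}$ and $\sigma_k=\pi n\sqrt{v_n(p_k)}$.

\smallskip
\noindent\textbf{Case (S).} We have $\alpha_k/b\to a_k\in(1/2,\infty)$. Put $\ell=b$ and $\sigma_k=\pi nB_n(p_k)=b^{\alpha_k}\sqrt{12\pi/\alpha_k}$.

\smallskip
In case (G), $\alpha_k/\ell\to1/2$. In both cases we choose lengths $n_k$ with $\ell\log(n_k/n)\to\tau_k\in\R$.

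The constants $C,c>0$ may depend on the fixed data, including the parameter $\lambda$ introduced below, but not on $n$. We write
\[
U\lesssim V\qquad\text{if}\qquad |U|\le C\ell^CV .
\]
Let $\ell_k=\min\{p_k,b\}=\ell+O(\sqrt\ell)$. This point maximizes $x^{p_k}e^{-x}$ on $[0,b]$. Since $ne^{-b}=\sqrt{12/(\pi b)}$, the definitions give
\begin{equation}\label{eq:sigma}
\sigma_k^2\lesssim n\,\ell_k^{p_k}e^{-\ell_k}\lesssim\sigma_k^2 .
\end{equation}

For a coefficient vector $\omega$, define $Z=(Z_1,\dots,Z_K)$ by
\[
Z_k(t)=n_k^{-1/2}\sum_{j<n_k}\omega_je^{ijt/n}.
\]
When $\omega=\varepsilon$, the function $|Z_k|$ is even, and so
\begin{equation}\label{eq:T}
T_{n_k}^{(p_k)}=\frac1{\pi n}\int_0^{\pi n}|Z_k(t)|^{p_k}\dd t .
\end{equation}
Divide $[0,\pi n]$ into $N=\lfloor\pi n\,e^{-\log^2\ell}\rfloor$ blocks of length $L=\pi n/N$. The number $L$ exceeds every fixed power of $\ell$, while $\log L=o(\ell^{1/3})$. We set aside the two end blocks and put $\cJ=[L,\pi n-L]$.

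\subsection{The capped power functions}
Fix a smooth nondecreasing function $\chi$ with $\chi(y)=y$ on $[0,1]$, $\chi(y)\le y$ everywhere, and $\chi$ constant on $[2,\infty)$. For a fixed $\lambda\ge0$ put
\[
\Lambda_k=(be^{\lambda/\ell})^{\alpha_k},\qquad
g_k(x)=\Lambda_k\,\chi(x^{\alpha_k}/\Lambda_k),\qquad
\bar g_k=\int_0^\infty g_k(x)e^{-x}\dd x .
\]
Then $g_k(x)=x^{\alpha_k}$ for $x\le be^{\lambda/\ell}$, and
\begin{equation}\label{eq:g}
g_k(x)\le\min\{x^{\alpha_k},Cb^{\alpha_k}\}.
\end{equation}
By the chain rule, the real derivatives of $z\mapsto g_k(|z|^2)$ of order $r\le6$ are at most $C\ell^r(1+g_k(|z|^2))$. Bounds of the same kind hold after applying $z\cdot\nabla$ once or twice. Define the envelope
\[
H(z)=\sum_{k=1}^K\frac{1+g_k(|z_k|^2)}{\sigma_k},\qquad z\in\C^K .
\]
Its derivatives of order at most $4$ are $\lesssim H$, and $H(z+w)\le e^{C\ell|w|}H(z)$. The statistics we study are
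\begin{equation}\label{eq:X}
X_k=\frac1{\sigma_k}\int_{\cJ}\bigl[g_k(|Z_k(t)|^2)-\bar g_k\bigr]\dd t .
\end{equation}

\subsection{Moment bounds}
\begin{lemma}\label{lem:mom}
We have $H\lesssim1$. Suppose that $z\in\C^K$ is random and that
\begin{equation}\label{eq:subg}
\E e^{w\cdot z_k}\le\exp\{(1+1/\ell)|w|^2/4\}\qquad(w\in\R^2,\ 1\le k\le K).
\end{equation}
Then
\[
\E H(z)^2\lesssim n^{-1},\qquad \E H(z)\lesssim n^{-1/2}e^{-c\ell}.
\]
Moreover,
\begin{equation}\label{eq:window}
\frac1{\sigma_k^2}\int_{|x-\ell|>\ell^{2/3}}g_k(x)^2e^{-x}\dd x\lesssim n^{-1}e^{-c\ell^{1/3}} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sigma},
\[
b^{p_k}/\sigma_k^2\lesssim\sqrt b\;b^{p_k}e^{-b}\big/\bigl(\ell_k^{p_k}e^{-\ell_k}\bigr).
\]
The last ratio is at most $1$, and it is at most $e^{-cb}$ if $p_k\le b/2$. If $p_k>b/2$, then $\sqrt b\lesssim1$. Hence $H\lesssim1$.

Put $\theta=1-2/\ell$. Average \eqref{eq:subg} over $w=\sqrt{2\theta}\,\gamma$, where $\gamma$ is standard Gaussian in $\R^2$. This gives $\E e^{\theta|z_k|^2}\le\ell$. For $r=1,2$, \eqref{eq:g} then yields
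\[
\E g_k(|z_k|^2)^r\le C\ell\sup_{x\le b}x^{r\alpha_k}e^{-\theta x}\lesssim\sup_{x\le b}x^{r\alpha_k}e^{-x},
\]
because the first supremum is attained at a point of size $O(\ell)$. For $r=2$ the right side is $\ell_k^{p_k}e^{-\ell_k}$. For $r=1$ it is attained at $x_1=\min\{\alpha_k,b\}\ge\ell/3$, and its square is at most $e^{-x_1}\ell_k^{p_k}e^{-\ell_k}$. Now use \eqref{eq:sigma}.

Finally, the concave function $p_k\log\min\{x,b\}-x$ is maximal at $\ell_k$. At distance $d$ from that point it has dropped by at least $c\min\{d,d^2/\ell\}$. This proves \eqref{eq:window}.
\end{proof}

Let the $\omega_j$ be independent, each a uniform sign or a standard Gaussian. The geometric sum gives $|\E Z_k(t)^2|\le C/L$ for $t\in\cJ$. The real covariance matrix of $Z_k(t)$ thus has eigenvalues at most $(1+1/\ell)/2$. Therefore $Z(t)$ satisfies \eqref{eq:subg} for every $t\in\cJ$.

\section{Comparison with independent Gaussian blocks}\label{sec:comp}

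Call a real function $\varphi(t,z)$ \emph{admissible} if it is continuous in $t$, even in $z$, and satisfies $|D_z^r\varphi|\lesssim H(z)$ for $0\le r\le4$. For such a function put
\[
F(Z)=\int_{\cJ}\varphi(t,Z(t))\dd t,\qquad
I=\int_{\cJ}H(Z)\dd t,\qquad J=\int_{\cJ}H(Z)^2\dd t .
\]
Write $\partial_j$ for differentiation in $\omega_j$. The triangle inequality and Bessel's inequality on $[0,2\pi n]$ give
\begin{equation}\label{eq:bessel}
|\partial_j^rF|\lesssim n^{-r/2}I\quad(r\le4),\qquad\sum_j(\partial_jF)^2\lesssim J .
\end{equation}

Let $Z^\circ$ be the following process on $\cJ$. On each block it has the law of $Z$ with independent standard circular complex Gaussian coefficients. Its restrictions to different blocks are independent. The circular process is stationary, so all blocks have the same law.

\subsection{A concentration estimate}
We use the Poincar\'e inequality on the discrete cube \cite{BELP}. If $V$ is a function of finitely many independent signs, and $\Delta_iV$ is its change when the $i$th sign is flipped, then
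\begin{equation}\label{eq:cube}
\|V-\E V\|_q\le C_q\Bigl\|\bigl(\textstyle\sum_i|\Delta_iV|^2\bigr)^{1/2}\Bigr\|_q,\qquad2\le q<\infty .
\end{equation}

\begin{lemma}\label{lem:conc}
Let the $\omega_j$ be independent, each a uniform sign or a standard Gaussian. Uniformly in these choices,
\[
\|J\|_2\lesssim1,\qquad\|F-\E F\|_4\lesssim1,\qquad\|I\|_4\lesssim1+\sqrt n\,e^{-c\ell}.
\]
\end{lemma}

\begin{proof}
Let $V=\int_{\cJ}\psi(t,Z)\dd t$, where $|D\psi|+|D^2\psi|\lesssim H^r$ and $r\in\{1,2\}$. Suppose first that each $\omega_j$ is $R_j^{-1/2}$ times a sum of $R_j$ signs. By Taylor's formula, flipping one of those signs changes $V$ by
\[
\lesssim R_j^{-1/2}|\partial_jV|+(nR_j)^{-1}\int_{\cJ}H^r\dd t .
\]
Bessel's inequality and Cauchy--Schwarz bound the sum of the squared changes by $\lesssim\int_{\cJ}H^{2r}$. Hence \eqref{eq:cube} gives
\[
\|V-\E V\|_q\lesssim\Bigl\|\int_{\cJ}H^{2r}\dd t\Bigr\|_{q/2}^{1/2}.
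\]
The integrals are bounded continuous functions of $\omega$. We may therefore let some of the $R_j$ tend to infinity, which produces the Gaussian coordinates.

Take $V=J$ and $q=2$. Since $H\lesssim1$ and $\E J\lesssim1$, we obtain $\|J\|_2\lesssim1$. Then take $V=F$ and $V=I$ with $q=4$, and use the bound on $\E H$ in Lemma~\ref{lem:mom}.
\end{proof}

\subsection{The comparison}
\begin{proposition}\label{prop:comp}
Let $\varphi$ be admissible, and let $h=h_n\in C^4(\R)$ satisfy $|h^{(r)}|\lesssim1$ for $1\le r\le4$. If $Z$ has sign coefficients, then
\[
\E h(F(Z))-\E h(F(Z^\circ))\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
\emph{From signs to real Gaussians.} For $0\le u\le1$ let the $\omega_j$ be independent, each Gaussian with probability $u$ and a sign otherwise. Let $h_j(y)$ be the value of $h(F)$ when $\omega_j$ is replaced by $y$. Then
\[
\frac{\mathrm d}{\mathrm du}\E h(F)=\sum_j\E\bigl[h_j(\gamma)-h_j(\varepsilon)\bigr],
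\]
where $\gamma$ and $\varepsilon$ are an independent Gaussian and an independent sign. Their first three moments agree, so only the fourth-order Taylor remainder at $y=0$ contributes.

Let $I_j$ and $F_j'$ be the values of $I$ and $\partial_jF$ at $\omega_j=0$. At $\omega_j=y$ we have
\[
|\partial_j^rF|\lesssim n^{-r/2}I_je^{|y|},\qquad
|\partial_jF-F_j'|\lesssim n^{-1}I_je^{2|y|}.
\]
Since $I_j\lesssim n$, the chain rule and Young's inequality give
\[
|h_j^{(4)}(y)|\lesssim e^{C|y|}\bigl[|F_j'|^4+n^{-2}(I_j+I_j^2)\bigr].
\]
The bracket does not depend on $\omega_j$, and $\Prob(|\omega_j|\le1)\ge1/2$. On this event $I_j\le CI$ and $|F_j'-\partial_jF|\lesssim I/n$. Summing over $j$ and applying \eqref{eq:bessel}, we get
\[
\Bigl|\frac{\mathrm d}{\mathrm du}\E h(F)\Bigr|
\lesssim\E\sum_j|\partial_jF|^4+\frac{\E(I+I^2)}n
\lesssim\frac{\E(I^2J+I+I^2)}n .
\]
Apply Lemma~\ref{lem:conc} conditionally on which coordinates are Gaussian. The last expression is $\lesssim e^{-c\ell}+n^{-1/2}$, and so tends to zero.

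\emph{From real Gaussians to independent blocks.} Now let $Z$ have real Gaussian coefficients and be independent of $Z^\circ$. Regard both processes as elements of $L^2(\cJ;\R^{2K})$. Their covariance operators have norm at most $C$, by Bessel's inequality. Let $\Delta$ be the difference of these operators. Summing geometric series shows that its kernel satisfies
\[
|\Delta(t,t')|\le
\frac{C\,\mathbf1_{\{t,t'\text{ in different blocks}\}}}{1+|t-t'|}
+\frac{C}{\operatorname{dist}(t+t',2\pi n\mathbb Z)} .
\]
Consequently,
\begin{equation}\label{eq:HS}
\|\Delta\|_{\mathrm{HS}}^2\le C(N\log L+\log n)\le C\,\frac{n\log L}{L},
\qquad\int_{\cJ}|\Delta(t,t)|\dd t\le C\log n .
\end{equation}
Put $Z^u=\sqrt u\,Z+\sqrt{1-u}\,Z^\circ$ and $v(t)=\nabla\varphi(t,Z^u(t))$. Each $Z^u(t)$ satisfies \eqref{eq:subg}. Gaussian integration by parts gives
\[
\frac{\mathrm d}{\mathrm du}\E h(F(Z^u))
=\frac12\E\Bigl[h'(F)\int_{\cJ}\operatorname{tr}\bigl(\Delta(t,t)D^2\varphi\bigr)\dd t
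+h''(F)\langle v,\Delta v\rangle\Bigr].
\]
By Lemma~\ref{lem:mom} and \eqref{eq:HS}, the first term is $\lesssim n^{-1/2}\log n$.

For the second term, note that $\E v=0$, because $\nabla\varphi$ is odd. For deterministic $\psi\in L^2$, the Gaussian Poincar\'e inequality therefore gives
\[
\E\langle\psi,v\rangle^2\le C\int_{\cJ}|\psi(t)|^2\,\E|D^2\varphi(t,Z^u(t))|^2\dd t\lesssim n^{-1}\|\psi\|^2 .
\]
Summing over an orthonormal basis yields $\E\|\Delta v\|^2\lesssim n^{-1}\|\Delta\|_{\mathrm{HS}}^2$. We also have $\E\|v\|^2\lesssim1$. Thus
\[
\E|\langle v,\Delta v\rangle|\lesssim(\log L/L)^{1/2}.
\]
This tends to zero faster than any power of $\ell$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:second}
If $\varphi$ is admissible and $\E(F(Z^\circ)-c_n)^2=O(1)$ for some constants $c_n$, then $\E(F(Z)-c_n)^2=O(1)$ for sign coefficients.
\end{corollary}

\begin{proof}
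By Proposition~\ref{prop:comp}, $F(Z)-c_n$ is bounded in probability. Together with Lemma~\ref{lem:conc}, this gives $\|F(Z)-c_n\|_4\le\ell^{C_1}$ for some $C_1$. Put $\Lambda=\ell^{3C_1}$ and
\[
h(y)=\Lambda^2\chi\bigl((y-c_n)^2/\Lambda^2\bigr).
\]
Then $h(y)\le(y-c_n)^2\le h(y)+(y-c_n)^4/\Lambda^2$. Apply Proposition~\ref{prop:comp} to $h$.
\end{proof}

\section{Limits for the capped statistics}\label{sec:block}

\subsection{Conditioning on a high value}
In this subsection $Z$ has circular Gaussian coefficients. Define
\[
G_k=\frac1{\sigma_k}\int_0^Lg_k(|Z_k(t)|^2)\dd t,\qquad W=\sum_kG_k .
\]
Let $\Prob_{k,x}$ be the law obtained by choosing $t_0$ uniformly in $[0,L]$ and conditioning on $Z_k(t_0)=\sqrt x$. The variable $|Z_k(t_0)|^2$ is standard exponential, and the process is invariant under rotations. Hence, for any function $\Theta$ of $(G_1,\dots,G_K)$ with $|\Theta|\le CW$,
\begin{equation}\label{eq:palm}
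N\,\E[G_k\Theta]=\frac{\pi n}{\sigma_k}\int_{|x-\ell|\le\ell^{2/3}}g_k(x)\,\E_{k,x}[\Theta]\,e^{-x}\dd x+o(1).
\end{equation}
The formula is exact if the integral runs over all $x>0$. By Cauchy--Schwarz, Lemma~\ref{lem:mom} and \eqref{eq:window}, the omitted part is $\lesssim NL^2n^{-1}e^{-c\ell^{1/3}}$, which tends to zero.

Put
\[
\beta_j=\min\{\alpha_j,3b/4\},\qquad
w_j(x)=\frac{b^{\alpha_j-\beta_j}x^{\beta_j}}{\sigma_j\sqrt\ell}.
\]
In case (G) we have $\beta_j=\alpha_j$ for large $n$.

\begin{lemma}\label{lem:local}
Let $x=x_n$ satisfy $|x-\ell|\le\ell^{2/3}$. The following hold under $\Prob_{k,x}$.

\emph{(i)} Conditionally on $t_0$, for $t\in[0,L]$,
\[
\bigl\|g_j(|Z_j(t)|^2)\bigr\|_{9/8}\le Cb^{\alpha_j-\beta_j}x^{\beta_j}\exp\bigl(-c\ell\min\{(t-t_0)^2,1\}\bigr).
\]
In particular, $\|G_j\|_{9/8}\le Cw_j(x)$.

\emph{(ii)} There are random variables $\zeta_{n,j}$ and $U_n$ such that, for each fixed $s$,
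\[
|Z_j(t_0+s/\sqrt\ell)|^2-x=\zeta_{n,j}+\frac{sU_n}{\sqrt6}-\frac{s^2}{12}+o_{\Prob}(1).
\]
They converge jointly in law to $\zeta_j=\sqrt2\,\mathsf B(\tau_j-\tau_k)-|\tau_j-\tau_k|$ and an independent standard normal variable $U$.
\end{lemma}

\begin{proof}
(i) Let $\rho$ be the correlation of $Z_j(t)$ with $Z_k(t_0)$, and put $v=1-|\rho|^2$. If $m=\min\{n_j,n_k\}$ and $d=t-t_0$, then
\[
|\rho|\le\Bigl|\frac{\sin(md/2n)}{m\sin(d/2n)}\Bigr| .
\]
Hence $v\ge c\min\{d^2,1\}$. Conditionally, $Z_j(t)$ is circular Gaussian with mean $\rho\sqrt x$ and variance $v$.

The number $\theta=9\beta_j/(8x)$ stays in a compact subset of $(0,1)$. Using $y\le e^{y-1}$, we obtain
\[
\E\Bigl(\frac{|Z_j(t)|^2}{x}\Bigr)^{9\beta_j/8}
\le\E e^{\theta(|Z_j(t)|^2-x)}
=\frac1{1-\theta v}\exp\Bigl(-\frac{\theta(1-\theta)xv}{1-\theta v}\Bigr).
\]
By \eqref{eq:g}, $g_j(y)\le Cb^{\alpha_j-\beta_j}y^{\beta_j}$ for all $y$. This proves the first bound. The second follows from Minkowski's inequality, since $Le^{-c\ell}=o(\ell^{-1/2})$.

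(ii) By stationarity, translate $t_0$ to $0$. Let $e$ be the unit coefficient vector of $Z_k(0)$, and put $t=s/\sqrt\ell$. The coefficient vector of $e^{-it/2}Z_j(t)$ is
\[
e+\ell^{-1/2}(is\,d+f_j)+O(1/\ell),
\]
with the error measured in Euclidean norm. Here $d=(n^{-1/2}(r/n-1/2))_{r<n}$, and $f_j$ is $\sqrt{\ell/n}$ times the indicator of the indices between $n_k$ and $n_j$, taken with the sign of $n_j-n_k$.

The vectors $e$ and $d$ are asymptotically orthogonal to each other and to the $f_j$. Moreover $|d|^2\to1/12$, and the Gram matrix of the $f_j$ tends to the covariance matrix of $(\mathsf B(\tau_j-\tau_k))_j$.

Let $\mathsf D$ and $\mathsf F_j$ be the Gaussian variables whose coefficient vectors are the projections of $d$ and $f_j$ onto $e^\perp$. Then $e^{-it/2}Z_j(t)=\rho Z_k(0)+R$, where $\rho\to1$, the variable $R$ is independent of $Z_k(0)$, and
\[
\sqrt\ell\,R=is\mathsf D+\mathsf F_j+o_{L^2}(1),\qquad
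\ell(1-|\rho|^2)=\ell\,\E|R|^2\longrightarrow\frac{s^2}{12}+|\tau_j-\tau_k| .
\]
Expand $|\rho\sqrt x+R|^2$ and use $x/\ell\to1$. This gives the assertion with
$U_n=2\sqrt6\operatorname{Re}(i\mathsf D)$ and $\zeta_{n,j}=2\operatorname{Re}\mathsf F_j-|\tau_j-\tau_k|$.
\end{proof}

With probability tending to one, $t_0$ is at distance at least $1$ from the ends of the block. Part (i) gives an integrable majorant in $s$ and uniform integrability. We may therefore pass to the limit from (ii) inside the integral defining $G_j$, both in law and in mean.

\subsection{The Gaussian limit}
Write $\Psi(y)=e^{iy}-1-iy$, and fix $\xi_1,\dots,\xi_K\in\R$. Put
\[
\gamma(p)=\int_0^bx^pe^{-x}\dd x,\qquad
\varrho_{jk}=\frac{\gamma((p_j+p_k)/2)}{\sqrt{\gamma(p_j)\gamma(p_k)}}\le1 .
\]

\begin{proposition}\label{prop:G}
In case (G), $N\E W^2=O(1)$ and
\[
N\,\E\Psi\Bigl(\sum_k\xi_kG_k\Bigr)=-\frac12\sum_{j,k}\xi_j\xi_k\,\varrho_{jk}\,e^{-|\tau_j-\tau_k|/4}+o(1).
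\]
\end{proposition}

\begin{proof}
Let $\delta_k=b^{p_k}e^{-b}/\gamma(p_k)$. For fixed $y>0$, the hypothesis $\limsup p_k/b\le1$ gives
\[
(1-y/b)^{p_k}e^y\ge1-o(1).
\]
Hence $\delta_k\to0$ by Fatou's lemma. If $p_k\le b/2$, then even $\delta_k\le Ce^{-cb}$. Since
\begin{equation}\label{eq:sigG}
\sigma_k^2=\pi n\sqrt{48\pi/p_k}\;\gamma(p_k),
\end{equation}
we obtain
\begin{equation}\label{eq:wsmall}
w_k(b)^2\le C\delta_k\sqrt{b/\ell}\longrightarrow0 .
\end{equation}

Apply \eqref{eq:palm} with $\Theta=G_j$. For $x\ge b$ we have $g_k(x)\le Cb^{\alpha_k}$ and $w_j(x)\le w_j(b)e^{3(x-b)/4}$. For each fixed $R$, the range $x\ge b-R$ therefore contributes at most $C_R\sqrt{\delta_j\delta_k}$. It remains negligible if $R=R_n\to\infty$ slowly enough.

For $x\le b-R_n$ the cap does not affect the limit in Lemma~\ref{lem:local}, and $\alpha_j/x\to1/2$. Uniformly over such $x$ in the window,
\[
\frac{\E_{k,x}G_j}{w_j(x)}\longrightarrow
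\int_\R\E\exp\Bigl\{\frac12\Bigl(\zeta_j+\frac{sU}{\sqrt6}-\frac{s^2}{12}\Bigr)\Bigr\}\dd s
=\sqrt{48\pi}\;e^{-|\tau_j-\tau_k|/4}.
\]
Insert this in \eqref{eq:palm}. The range of integration can be restored to $[0,b]$ with error $o(1)$, by \eqref{eq:window} and the preceding paragraph. Using \eqref{eq:sigG}, we find
\[
N\E[G_kG_j]=\varrho_{jk}e^{-|\tau_j-\tau_k|/4}+o(1).
\]

It remains to show that $N\E\min\{W^2,W^3\}\to0$. Apply \eqref{eq:palm} with $\Theta=\min\{W,W^2\}$. The range $x\ge b$ is negligible as before. For $x\le b$ use $\Theta\le W^{9/8}$. By Lemma~\ref{lem:local}(i) and \eqref{eq:wsmall},
\[
\E_{k,x}\Theta\le C\Bigl(\sum_jw_j(x)\Bigr)^{9/8}=o(1)\sum_jw_j(x).
\]
The resulting integral is $o(1)\sum_j\varrho_{jk}$. Taylor's formula for $\Psi$ finishes the proof.
\end{proof}

\subsection{The stable limit}
Let $\mathbf M$ be the intensity measure of the paths $Y_i(\cdot)$. Thus $\mathbf M$ is the image of the product of $e^{-y}\dd y$ and Wiener measure under $(y,\mathsf B)\mapsto y+\sqrt2\,\mathsf B(\cdot)-|\cdot|$. We use the known fact that $\mathbf M$ is invariant under time shifts \cite{BR}, \cite[Theorem~2]{KSH}.

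In case (S), $g_k(b+y)/b^{\alpha_k}$ converges locally uniformly to
\[
\kappa_k(y)=e^{a_k\lambda}\chi(e^{a_k(y-\lambda)}).
\]
Define
\begin{equation}\label{eq:calG}
\cG_k(y)=\sqrt{\frac{a_k}{2\pi}}\int_\R\kappa_k(y-u^2/2)\dd u .
\end{equation}
Then $\cG_k(y)\le e^{a_ky}$, with equality for $y\le\lambda$. Also $|\cG_k'(y)|\le C\min\{1,e^{a_ky}\}$. Since $a_k>1/2$, the function $\cG_k$ belongs to $L^2(e^{-y}\dd y)$.

\begin{proposition}\label{prop:S}
In case (S), $N\E W^2=O(1)$ and
\[
N\,\E\Psi\Bigl(\sum_k\xi_kG_k\Bigr)\longrightarrow
\int\Psi\Bigl(\sum_k\xi_k\cG_k(Y(\tau_k))\Bigr)\,\mathbf M(\mathrm dY).
\]
\end{proposition}

\begin{proof}
Put $\Theta=\Psi(\sum_j\xi_jG_j)/W$. Then $|\Theta|\le CW$, and the left side equals $\sum_kN\E[G_k\Theta]$.

Substitute $x=b+y$ in \eqref{eq:palm}. By the definition of $b$, we have $\pi nb^{\alpha_k}e^{-b}/\sigma_k=\sqrt{\alpha_k/b}$. The weight in \eqref{eq:palm} therefore converges to $\sqrt{a_k}\,\kappa_k(y)e^{-y}$.

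Lemma~\ref{lem:local}(i) gives $\E_{k,x}W\le C\sum_je^{\beta_jy/b}$. For $y\ge0$ the integrand is thus at most $Ce^{-y/4}$. For $y\le0$ it is at most $Ce^{cy}$, because the limits of $\alpha_k/b$ and $\beta_j/b$ both exceed $1/2$. This proves $N\E W^2=O(1)$ and justifies dominated convergence.

Complete the square in Lemma~\ref{lem:local}(ii). Under $\Prob_{k,b+y}$, the vector $(G_j)$ converges in law to
\[
\bigl(\cG_j(y+U^2/2+\zeta_j)\bigr)_j .
\]
Write $\vartheta(y')$ for the expectation of $\Theta$ evaluated at $(\cG_j(y'+\zeta_j))_j$. The substitution $y'=y+u^2/2$ and \eqref{eq:calG} give
\begin{align*}
\lim N\E[G_k\Theta]
&=\iint\sqrt{a_k}\,\kappa_k(y)e^{-y}\,\vartheta(y+u^2/2)\,\frac{e^{-u^2/2}}{\sqrt{2\pi}}\dd u\dd y\\
&=\int\cG_k(y')\,\vartheta(y')\,e^{-y'}\dd y' .
\end{align*}
By shift invariance, this is the $\mathbf M$-integral of $\cG_k(Y(\tau_k))$ times $\Theta$ evaluated at $(\cG_j(Y(\tau_j)))_j$. Summing over $k$ cancels the denominator of $\Theta$.
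\end{proof}

\subsection{Finite-dimensional convergence}
In case (S) define the compensated Poisson sums
\begin{equation}\label{eq:comp}
\mathcal X_k(\tau)=\lim_{R\to\infty}\Bigl[\sum_{i:\,Y_i(\tau)>-R}\cG_k(Y_i(\tau))-\int_{-R}^\infty\cG_k(y)e^{-y}\dd y\Bigr].
\end{equation}
The limit exists in $L^2$.

\begin{proposition}\label{prop:fdd}
For sign coefficients, $\E X_k^2=O(1)$. In case (S), $(X_k)$ converges in law to $(\mathcal X_k(\tau_k))$. In case (G), along any subsequence on which the $\varrho_{jk}$ converge, $(X_k)$ converges to a centered Gaussian vector with covariance $\lim\varrho_{jk}e^{-|\tau_j-\tau_k|/4}$.
\end{proposition}

\begin{proof}
The function $\sum_k\xi_kg_k(|z_k|^2)/\sigma_k$ is admissible. By Proposition~\ref{prop:comp} and Corollary~\ref{cor:second}, we may replace $Z$ by $Z^\circ$.

Then $\sum_k\xi_kX_k$ is a sum of $N-2$ independent centered copies of $\sum_k\xi_kG_k$. Lemma~\ref{lem:mom} gives $N(\E W)^2\lesssim Le^{-c\ell}$, which tends to zero. The logarithm of the characteristic function of the sum is therefore
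\[
(N-2)\,\E\Psi\Bigl(\sum_k\xi_kG_k\Bigr)+o(1).
\]
Apply Propositions~\ref{prop:G} and~\ref{prop:S}.
\end{proof}

\section{Tightness across nested lengths}\label{sec:tight}

Fix one exponent $2\alpha$, in either case, and drop the index $k$. Let $Z^{(m)}$ and $X^{(m)}$ denote the process $Z_k$ and the statistic \eqref{eq:X} for the length $m$. Here $n_-\le m\le n_+$, where $n_\pm=\lfloor ne^{\pm\tau_0/\ell}\rfloor$. Put
\[
X(\tau)=X^{(\lfloor ne^{\tau/\ell}\rfloor)} .
\]
The preceding bounds hold along any sequence of lengths in this range, so they hold uniformly in $m$.

The finite-dimensional limits of $X$ have continuous versions. This is clear for the Ornstein--Uhlenbeck process. In case (S), the bound on $\cG'$ and shift invariance give
\[
\int|\cG(Y(\tau))-\cG(Y(\tau'))|^q\,\mathbf M(\mathrm dY)\le C|\tau-\tau'|^{q/2},\qquad q=2,4,
\]
for $|\tau-\tau'|\le1$. The fourth moment of an increment of \eqref{eq:comp} is thus at most $C|\tau-\tau'|^2$, and Kolmogorov's criterion applies.

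We use the following theorem of Aldous \cite[Proposition~1.2]{Ald}. If a sequence of martingales is uniformly integrable at each time, and its finite-dimensional distributions converge to those of a continuous process, then it converges weakly in the Skorokhod space.

\begin{proposition}\label{prop:tight}
The processes $X$ converge in $D[-\tau_0,\tau_0]$ to the continuous limit identified in Proposition~\ref{prop:fdd}.
\end{proposition}

\begin{proof}
Write $f(z)=g(|z|^2)/\sigma$ and $e_m(t)=e^{imt/n}$. Then
\[
Z^{(m+1)}=\sqrt{\frac m{m+1}}\Bigl(Z^{(m)}+\frac{\varepsilon_me_m}{\sqrt m}\Bigr).
\]
Expand in the dilation and in the new term. The odd powers of $\varepsilon_m$ have conditional mean zero, so
\begin{equation}\label{eq:drift}
\E\bigl[X^{(m+1)}-X^{(m)}\bigm|\varepsilon_0,\dots,\varepsilon_{m-1}\bigr]=\frac\ell m\,Q_m+r_m .
\end{equation}
Here $|r_m|\lesssim n^{-2}\int_{\cJ}H(Z^{(m)})\dd t$, and
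\[
Q_m=\int_{\cJ}\varphi_m(t,Z^{(m)}(t))\dd t,\qquad
\varphi_m(t,z)=\frac{D^2f(z)[e_m(t),e_m(t)]-z\cdot\nabla f(z)}{2\ell}.
\]
By Lemma~\ref{lem:conc}, $\sum_m|r_m|\to0$ in $L^2$.

We claim that $\sup_m\E Q_m^2=O(1)$. The function $\varphi_m$ is admissible. With $x=|z|^2$, its average over rotations of $z$ is
\[
\frac{xg''(x)+(1-x)g'(x)}{\ell\sigma},
\]
which integrates to zero against $e^{-x}\dd x$. The block integrals of $\varphi_m(t,Z^\circ)$ are therefore centered.

Let $\tilde g$ and $\tilde\sigma$ be the capped function and the normalization for the exponent $2\alpha-2$. Direct differentiation gives
\[
|\varphi_m(t,z)|\le\frac{C}{\sigma}\bigl(x^\alpha+\ell x^{\alpha-1}\bigr)\mathbf1_{\{x^\alpha\le2\Lambda\}}
\le C\Bigl(\frac{g(x)}{\sigma}+\frac{\tilde g(x)}{\tilde\sigma}\Bigr).
\]
We used $\ell\tilde\sigma\le C\sigma$. This is immediate in case (S), and in case (G) it follows from \eqref{eq:window} and \eqref{eq:sigG}. The bound $N\E W^2=O(1)$, applied to the two exponents $2\alpha$ and $2\alpha-2$, shows that the integral of $\varphi_m(t,Z^\circ)$ over $\cJ$ has bounded second moment. Corollary~\ref{cor:second} proves the claim.

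Let $V(\tau)$ be the sum of \eqref{eq:drift} over $n_-\le m<\lfloor ne^{\tau/\ell}\rfloor$. By Cauchy--Schwarz,
\[
|V(\tau)-V(\tau')|\le C\bigl(|\tau-\tau'|+\ell/n\bigr)^{1/2}\Bigl(\sum_m\frac\ell mQ_m^2\Bigr)^{1/2}+\sum_m|r_m| .
\]
Since $\sum_m\ell/m=O(1)$, the processes $V$ are bounded in $L^2$, are tight, and have only continuous limit points.

The process $X-V$ is a martingale, and it is bounded in $L^2$ by Proposition~\ref{prop:fdd}. Along a subsequence, the finite-dimensional distributions of $(X,V)$ converge at rational times. Both marginal limits are continuous, so the convergence extends to all times, and the limit of $X-V$ is continuous. Aldous's theorem gives weak convergence of $X-V$ along this subsequence. Hence $X$ is tight, and Proposition~\ref{prop:fdd} identifies its limit.
\end{proof}

Since the limits are continuous, the convergence also holds jointly for finitely many exponents.

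\section{Joint convergence and final transfers}\label{sec:final}

\subsection{The end blocks and the cap}
We use L\'evy's inequality: for every seminorm,
\begin{equation}\label{eq:levy}
\Prob\Bigl(\max_{m\le n_+}\|q_m\|>x\Bigr)\le2\,\Prob(\|q_{n_+}\|>x).
\end{equation}
The variables $Z^{(n_+)}(t)$ and their $t$-derivatives are uniformly subgaussian. On a unit interval, $\sup|Z|\le\int(|Z|+|Z'|)$. Jensen's inequality and \eqref{eq:levy} then show that, outside an event of probability $CLe^{-c\ell}$, we have $|Z^{(m)}|^2\le\ell/100$ on both end blocks for all $n_-\le m\le n_+$.

By \eqref{eq:sigma}, $(\ell_k/e)^{\alpha_k}\lesssim\sigma_k$. Also $L\bar g_k/\sigma_k\to0$ by Lemma~\ref{lem:mom}. We may therefore replace $\cJ$ by $[0,\pi n]$ in \eqref{eq:X}, with an error that tends to zero in probability uniformly in the length.

Let $M_m=\max_\theta S_m(\theta)$, and suppose that it is attained at $\theta=t_*/n$, with $t_*\in[0,\pi n]$. Bernstein's inequality, applied to a real part of $Z^{(m)}$ with its frequencies centered, gives
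\begin{equation}\label{eq:bern}
|Z^{(m)}(t)|\ge\sqrt{M_m}\,\bigl(1-(t-t_*)^2\bigr),\qquad n_-\le m\le n_+ .
\end{equation}

\begin{lemma}\label{lem:cap}
In both cases,
\[
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\Prob\Bigl(\max_{n_-\le m\le n_+}M_m>be^{\lambda/\ell}\Bigr)=0 .
\]
\end{lemma}

\begin{proof}
First use case (S) with the single length $n$ and $\alpha=2b$. We have $\pi n\bar g/\sigma\to\int\cG(y)e^{-y}\dd y$, by the substitution used in Proposition~\ref{prop:S}. Proposition~\ref{prop:fdd} therefore gives
\[
\frac1\sigma\int_0^{\pi n}g(|Z|^2)\dd t\ \Longrightarrow\ \sum_i\cG(Y_i)\le\sum_ie^{2Y_i}<\infty .
\]
If $M_n>be^{\lambda/b}$, then \eqref{eq:bern} shows that the left side is at least $c_0e^{2\lambda}$, where $c_0$ is absolute. It follows that $(M_n-b_n)_+$ is bounded in probability.

Now return to the given $\ell$. We have $n_+/n_-\le e^{(2\tau_0+1)/\ell}$ for large $n$. By \eqref{eq:levy}, for $\lambda\ge2\tau_0+1$ the probability in the lemma is at most
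\[
2\,\Prob\bigl(M_{n_+}>be^{(\lambda-2\tau_0-1)/\ell}\bigr)\le2\,\Prob(M_{n_+}>b+\lambda-2\tau_0-1).
\]
Since $b_{n_+}-b\to0$, the first part applies.
\end{proof}

On the complementary event the cap is never reached, and the capped integrals agree with those in \eqref{eq:T}.

\subsection{Proof of the principal results}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
In case (G) we have $\alpha_k\le3b/4$ for large $n$. By \eqref{eq:wsmall},
\[
0\le\frac{\pi n(\fm_{p_k}-\bar g_k)}{\sigma_k}\le\frac{\pi n}{\sigma_k}\int_b^\infty x^{\alpha_k}e^{-x}\dd x\le\frac{Cb^{\alpha_k}}{\sigma_k\sqrt b}\longrightarrow0 .
\]
The limit in Proposition~\ref{prop:tight} does not depend on $\lambda$, and $\varrho_{jk}=1$ for equal exponents. Lemma~\ref{lem:cap} now gives the first assertion.

If $\limsup p_n/\log n<1$, then $\gamma(p')\sim\Gamma(1+p')$ whenever $p'=p_n+O(\sqrt{p_n})$. For $p_k=p_n+s_k\sqrt{p_n}$, Stirling's formula gives $\varrho_{jk}\to e^{-(s_j-s_k)^2/8}$.
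\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Drop the index $k$, and put $d=\sqrt a\int_0^\infty\kappa(y)e^{-y}\dd y$. Since $b^\alpha e^{-b}/B_n=\sqrt{\alpha/b}$, dominated convergence gives
\[
\frac{\bar g-\gamma(\alpha)}{B_n}\to d,\qquad
\frac{\fm_{2\alpha}-\gamma(\alpha)}{B_n}\to\frac{\sqrt a}{1-a}\quad(a<1),\qquad
\frac{\gamma(\alpha)}{B_n}\to\frac{\sqrt a}{a-1}\quad(a>1).
\]
With $U$ standard normal and $R>0$, \eqref{eq:calG} yields
\[
\int_{-R}^\infty\cG(y)e^{-y}\dd y=d+\sqrt a\;\E\int_{-R-U^2/2}^0e^{(a-1)y}\dd y .
\]
The last term equals $R+1/2$ if $a=1$, and $(e^{(1-a)R}-\sqrt a)/(1-a)$ otherwise.

Combine these formulas with Proposition~\ref{prop:tight}. The capped version of the process in the theorem converges to the process obtained from $W_a$ by replacing each $e^{aY_i(\tau)}$ with $\cG(Y_i(\tau))$.

The expected number of particles that exceed $\lambda$ somewhere in $[-\tau_0,\tau_0]$ is
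\[
e^{-\lambda}\,\E\exp\sup_{|\tau|\le\tau_0}\bigl(\sqrt2\,\mathsf B(\tau)-|\tau|\bigr)=O(e^{-\lambda}).
\]
Thus $W_a$ is well defined, has a continuous version, and coincides with the capped limit with probability $1-O(e^{-\lambda})$. Let $\lambda\to\infty$ and apply Lemma~\ref{lem:cap}. The same argument applies simultaneously to finitely many exponents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Here $\ell_n=b$. Write $M=M_{n(\tau)}$ and $T(\alpha)=T_{n(\tau)}^{(2\alpha)}$. By \eqref{eq:bern}, for $\alpha\ge\alpha'\ge1$,
\begin{equation}\label{eq:sand}
\frac{c\,M^\alpha}{n\sqrt\alpha}\le T(\alpha)\le M^{\alpha-\alpha'}T(\alpha'),
\end{equation}
where $c$ is absolute. For fixed $a>1$ set $U_a=a^{-1}\log\bigl(T(ab)/B_n(2ab)\bigr)$. Then \eqref{eq:sand} gives, with an absolute constant $C$,
\[
2U_{2a}-U_a-C/a\le b\log(M/b)\le U_a+C/a .
\]
By Theorem~\ref{thm:S}, $(U_a,U_{2a})$ converges to $(a^{-1}\log W_a,(2a)^{-1}\log W_{2a})$.

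As $a\to\infty$, the continuous functions $a^{-1}\log W_a(\tau)$ decrease to $\max_iY_i(\tau)$. This limit is continuous, because on a compact interval it is the maximum of finitely many paths. The convergence is uniform by Dini's theorem. Hence $b\log(M/b)$, and with it $M-b$, converges to $\max_iY_i(\tau)$. This is the case $p_n=\infty$.

For finite $p_n=2\alpha$ with $\alpha/b\to\infty$, use \eqref{eq:sand} with $\alpha'=2b$. Theorem~\ref{thm:S} and the case just proved show that $n\sqrt b\,T(2b)/M^{2b}$ is bounded in probability, uniformly in $\tau$. Therefore
\[
c\le\frac{n\sqrt{\pi\alpha/12}\;T(\alpha)}{M^\alpha}\le O_{\Prob}(1)\sqrt{\alpha/b}.
\]
Take $\alpha$th roots and use $(b/\alpha)\log(\alpha/b)\to0$. The statistic in the theorem differs from $M-b$ by $o_{\Prob}(1)$, uniformly in $\tau$.

Finally, $\Prob(\max_iY_i\le x)=\exp(-e^{-x})$. Together with \eqref{eq:b}, this gives the last assertion.
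\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LLN}]
Pass to a subsequence on which $p_n/(2\log n)\to a\in[0,\infty]$.

If $a\le1/2$, Stirling's formula gives $v_n(p_n)/\fm_{p_n}^2\le C2^{p_n}/n\to0$, and Theorem~\ref{thm:G} applies.

If $1/2<a<\infty$, write $\alpha=p_n/2$. Then
\[
\frac{B_n(p_n)}{\fm_{p_n}}\le C\,\frac{b^\alpha e^{-b}}{\Gamma(1+\alpha)}\le\frac C{\sqrt\alpha}\longrightarrow0 .
\]
Theorem~\ref{thm:S} gives the limit $1$ for $a<1$ and the limit $0$ for $a>1$.

If $a=\infty$, use $T_n^{(p_n)}\le M_n^\alpha$ and $\fm_{p_n}\ge(\alpha/e)^\alpha$, together with $M_n/b\to1$ in probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald} D. Aldous, \emph{Stopping times and tightness. II}, Ann. Probab. 17 (1989), 586--595.

\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, \emph{Flat Littlewood polynomials exist}, Ann. of Math. 192 (2020), 977--1004.

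\bibitem{BABM} G. Ben Arous, L. Bogachev and S. Molchanov, \emph{Limit theorems for sums of random exponentials}, Probab. Theory Related Fields 132 (2005), 579--612.

\bibitem{BELP} L. Ben Efraim and F. Lust-Piquard, \emph{Poincar\'e type inequalities on the discrete cube and in the CAR algebra}, Probab. Theory Related Fields 141 (2008), 569--602.

\bibitem{Ber} S. M. Berman, \emph{Sojourns and extremes of stationary processes}, Ann. Probab. 10 (1982), 1--46.

\bibitem{Bog} L. Bogachev, \emph{Limit laws for norms of IID samples with Weibull tails}, J. Theoret. Probab. 19 (2006), 849--873.

\bibitem{BL} P. Borwein and R. Lockhart, \emph{The expected $L_p$ norm of random polynomials}, Proc. Amer. Math. Soc. 129 (2001), 1463--1472.

\bibitem{BKL} A. Bovier, I. Kurkova and M. L\"owe, \emph{Fluctuations of the free energy in the REM and the $p$-spin SK models}, Ann. Probab. 30 (2002), 605--651.

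\bibitem{BR} B. M. Brown and S. I. Resnick, \emph{Extreme values of independent stochastic processes}, J. Appl. Probab. 14 (1977), 732--739.

\bibitem{Cha} S. Chatterjee, \emph{A generalization of the Lindeberg principle}, Ann. Probab. 34 (2006), 2061--2076.

\bibitem{Cha2} S. Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields 143 (2009), 1--40.

\bibitem{CFZ} B. Chen, X. Fang and Y. Zhang, \emph{A joint functional central limit theorem for the $L^p$-norm profile of random Littlewood polynomials}, arXiv:2611.34306.

\bibitem{CN} N. A. Cook and H. H. Nguyen, \emph{Universality of the minimum modulus for random trigonometric polynomials}, Discrete Analysis (2021).

\bibitem{DM} R. A. Davis and T. Mikosch, \emph{The maximum of the periodogram of a non-Gaussian sequence}, Ann. Probab. 27 (1999), 522--536.

\bibitem{Hal} G. Hal\'asz, \emph{On a result of Salem and Zygmund concerning random polynomials}, Studia Sci. Math. Hungar. 8 (1973), 369--377.

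\bibitem{Kab} Z. Kabluchko, \emph{Functional limit theorems for sums of independent geometric L\'evy processes}, Bernoulli 17 (2011), 942--968.

\bibitem{KSH} Z. Kabluchko, M. Schlather and L. de Haan, \emph{Stationary max-stable fields associated to negative definite functions}, Ann. Probab. 37 (2009), 2042--2065.

\bibitem{KR} D. J. Katz and M. E. Ramirez, \emph{Limiting moments of autocorrelation demerit factors of binary sequences}, IEEE Trans. Inform. Theory (2025).

\bibitem{LS} B. Letwin and M. Sawhney, \emph{On the maxima of Littlewood polynomials on $[-1,1]$}, arXiv:2604.19294.

\bibitem{LL} Z. Lin and W. Liu, \emph{On maxima of periodograms of stationary processes}, Ann. Statist. 37 (2009), 2676--2695.

\bibitem{OAI} OpenAI, \emph{Ultraflat real Littlewood polynomials}, preprint, October 2026, github.com/openai/math.

\bibitem{SZ} R. Salem and A. Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. 91 (1954), 245--301.

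\bibitem{SH} M. Sharif and B. Hassibi, \emph{On multicarrier signals where the PMEPR of a random codeword is asymptotically $\log n$}, IEEE Trans. Inform. Theory 50 (2004), 895--903.

\bibitem{TW} K. F. Turkman and A. M. Walker, \emph{On the asymptotic distributions of maxima of trigonometric polynomials with random coefficients}, Adv. in Appl. Probab. 16 (1984), 819--842.

\end{thebibliography}

\end{document}
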